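# Collisionless Spin Drag at Finite Counterflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microscopic theory of the Andreev-Bashkin drag in Bose mixtures stops at first order in the relative velocity $w$ of the two superfluids. We extend it, at zero temperature, to all orders in $w$. For arbitrary masses, densities and interaction strength, the drag follows from a variational principle that is linear in $w^2$. As a consequence the cubic term of the drag current is a static two-point response function. It always reinforces the linear term, and it is bounded from below in terms of the linear drag and the equation of state. The drag at imaginary $w$ obeys a sum rule fixed by the interspecies correlation energy. At Bogoliubov order we derive a dispersion relation that gives the drag at every subcritical velocity as an integral over the growth rate of the counterflow instability. Finally we obtain the beyond mean field critical velocity, whose ratio to the spin speed of sound measures the drag without knowledge of the susceptibility.

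## I. INTRODUCTION

In a mixture of two superfluids the flow of one component carries along part of the other [1]. Fil and Shevchenko computed this drag for weakly interacting bosons [2]. Nespolo, Astrakharchik and Recati related it to the spin sound and to the spin sum rules [3], and Monte Carlo calculations found it to be large at strong coupling [3, 4]. Romito, Lobo and Recati gave the general microscopic formulation [5]. They identified the drag with the cross transverse current response, and with the part of the spin f-sum rule that phonons do not exhaust. Later work has addressed finite temperature [6], the spin conductivity [7] and the Doppler shifts of the two sounds [8].

All these works treat the drag as independent of the relative velocity. The drag current, however, is largest at large counterflow, and experiments reach the velocity at which the counterflow becomes unstable [9]. Multifluid hydrodynamics allows a velocity-dependent entrainment [10], and mean field models of nuclear matter include one [11]. For Bose mixtures we know of no result on its size or even its sign.

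Here we determine this dependence, with the formulas of Refs. [2, 5] as the limit of vanishing velocity. We work with the nonlinear Kohn formula [12], Leggett's phase functional [13] and an imaginary vector potential [14]. The variational formula that we use at imaginary velocity is known in the theory of elliptic operators [15, 16]. We include a short proof that covers real and imaginary velocities together. What is new is its consequences for the drag, together with the dispersion relation and the critical velocity.

Section II contains the results valid at any coupling. Section III treats the weakly interacting mixture at Bogoliubov order, and Sec. IV discusses the critical velocity within hydrodynamics. Three appendices complete the derivations. We set $\hbar=1$.

### A. Two-superfluid hydrodynamics at finite counterflow

Let $\rho_\alpha=m_\alpha n_\alpha$ be the mass density of species $\alpha=A,B$, and $\rho=\rho_A+\rho_B$. At zero temperature, Galilean invariance restricts the energy density of a uniform flow to

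$$\mathcal E=e_0+\tfrac12\rho_Av_A^2+\tfrac12\rho_Bv_B^2-W(w),\qquad \mathbf w=\mathbf v_A-\mathbf v_B, \tag{1}$$

with $W(0)=0$. The mass currents $\partial\mathcal E/\partial\mathbf v_\alpha$ are

$$m_A\mathbf j_A=\rho_A\mathbf v_A-\rho_{AB}(w)\,\mathbf w,\qquad m_B\mathbf j_B=\rho_B\mathbf v_B+\rho_{AB}(w)\,\mathbf w, \tag{2}$$

where

$$\rho_{AB}(w)=\frac{W'(w)}{w}=\rho_0+\beta w^2+\dots \tag{3}$$

Here $\rho_0$ is the usual Andreev-Bashkin coefficient, and we call $\beta$ the cubic drag.

## II. MICROSCOPIC DESCRIPTION OF THE NONLINEAR DRAG

We consider $N_A+N_B$ bosons in a periodic box of volume $V$ in $d$ dimensions. The Hamiltonian $H$ is the kinetic energy plus smooth, even pair potentials $U_{\alpha\beta}$ of finite range and arbitrary strength. Its eigenvalues are $E_n$, with $E_0=Ve_0$.

### A. The drag from a variational principle

Superflows are imposed by the shift $\mathbf p_i\to\mathbf p_i+m_i\mathbf v_\alpha$. This produces the kinetic terms of Eq. (1) and the coupling $\mathbf v_A\cdot\mathbf P_A+\mathbf v_B\cdot\mathbf P_B$ to the momenta of the two species. The total momentum vanishes on the branch that starts from the ground state. For a fixed direction $\hat{\mathbf w}$, the quantity $E=V(e_0-W)$ is therefore the corresponding eigenvalue of

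$$H_w=H+wP,\qquad P=-i\partial,\qquad \partial=\sum_{i\in A}\hat{\mathbf w}\cdot\nabla_i. \tag{4}$$

For real $w$, let $|w|<w_1$ be the largest interval in which the ground state of $H_w$ is nondegenerate and nodeless, with a single-valued phase. The ground state of $H$ is strictly positive, so $w_1>0$.

For $w=iu$, the operator $H_w=H+u\partial$ is real and elliptic. By the Krein-Rutman theorem it has, for every real $u$, a unique positive eigenfunction. The eigenvalue is real and simple, and is shared by the transpose $H-u\partial$. Uniqueness makes the eigenfunction translation invariant and symmetric within each species.

Thus $E$ is an analytic function of $s=w^2$ on $-\infty<s<w_1^2$. On this whole interval the eigenfunctions of $H_{\pm w}$ can be written as $\Psi_se^{\mp iw\theta_s}$, with $\Psi_s$ positive and normalized and $\theta_s$ real and periodic. We divide each eigenvalue equation by its exponential factor. The sum and the difference of the two equations give

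$$\Big(H-\frac s2K[\theta_s]\Big)\Psi_s=E(s)\Psi_s,\qquad K[\theta]=2\,\partial\theta-\sum_i\frac{|\nabla_i\theta|^2}{m_i}, \tag{5}$$

$$\sum_i\frac1{m_i}\nabla_i\cdot(\Psi_s^2\nabla_i\theta_s)=\partial\Psi_s^2. \tag{6}$$

For any positive normalized $\Psi$, define

$$D[\Psi]=\frac1V\max_\theta\,\langle K[\theta]\rangle_\Psi. \tag{7}$$

The maximized expression is concave in $\theta$, and Eq. (6) is its stationarity condition for $\Psi=\Psi_s$. Equation (5) then gives $E(s)=\langle H\rangle_{\Psi_s}-\frac12VsD[\Psi_s]$.

For every other $\Psi$ we have $E(s)\le\langle H\rangle_\Psi-\frac12VsD[\Psi]$. The reason depends on the sign of $s$.

- For $s\ge0$, the trial state $\Psi e^{-iw\theta}$ has energy $\langle H\rangle_\Psi-\frac s2\langle K[\theta]\rangle_\Psi$, and we optimize over $\theta$.
- For $s<0$, the positive function $\Psi_s$ is the ground state of the Hermitian operator in Eq. (5). Hence $E(s)\le\langle H\rangle_\Psi+\frac{|s|}2\langle K[\theta_s]\rangle_\Psi$, and $\langle K[\theta_s]\rangle_\Psi\le VD[\Psi]$.

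We have shown that

$$W=\max_{\Psi>0}\Big\{\frac{w^2}{2}D[\Psi]-\frac{\langle H\rangle_\Psi-E_0}{V}\Big\}. \tag{8}$$

For $s<0$ this is the formula of Holland and Nadin [15, 16], applied in configuration space.

A maximum of linear functions of $s$ is convex, and its slope is that of the maximizing function. Therefore

$$\rho_{AB}=2\frac{dW}{ds}=D[\Psi_s],\qquad \frac{d\rho_{AB}}{d(w^2)}\ge0,\qquad 0\le\rho_{AB}\le\frac{\rho_A\rho_B}{\rho}. \tag{9}$$

The lower bound follows by taking $\theta=0$ in Eq. (7). For the upper bound, translation invariance of $\Psi_s$ gives $\langle\partial\theta\rangle=\sum_ia_i\langle\hat{\mathbf w}\cdot\nabla_i\theta\rangle$, with $a_i=\rho_B/\rho$ on $A$ and $a_i=-\rho_A/\rho$ on $B$. Completing the squares gives $VD\le\sum_im_ia_i^2=V\rho_A\rho_B/\rho$.

The drag is thus a nondecreasing function of $w^2$, for attractive and repulsive interactions alike. A related concavity in the squared momentum is known for the Fröhlich polaron [17].

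### B. The cubic drag as a static response function

Define the static response

$$\chi_{O,O'}=\frac2V\sum_{n\ne0}\frac{\mathrm{Re}\,\langle0|O|n\rangle\langle n|O'|0\rangle}{E_n-E_0}.$$

At $s=0$, Eq. (6) is solved by $\theta_0\Psi_0=-(H-E_0)^{-1}\partial\Psi_0$. Then $\rho_0=D[\Psi_0]=\chi_{P,P}=-\chi_{P_A,P_B}$, with both momenta taken along $\hat{\mathbf w}$. This is the cross-current formula of Ref. [5] in its Kohn form.

For the next order, write $K=K[\theta_0]$. Up to a constant, $-w^2K/2$ is the kinetic energy of the flow including its backflow. First-order perturbation theory in Eq. (5) gives

$$\frac{d\Psi_s}{ds}\Big|_{0}=\frac12\sum_{n\neq0}\frac{|n\rangle\langle n|K|0\rangle}{E_n-E_0}.$$

Since $\theta_s$ is stationary in Eq. (7), we have $\beta=V^{-1}\int K\,d(\Psi_s^2)/ds$ at $s=0$. Hence

$$\beta=\frac1V\sum_{n\neq0}\frac{|\langle n|K|0\rangle|^2}{E_n-E_0}=\frac12\chi_{K,K}. \tag{10}$$

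A direct expansion gives $\beta$ as a four-current correlation function with no evident sign. Equation (10) turns it into a sum of squares.

The sum vanishes only if $K$ is constant. At a maximum of $\theta_0$ we have $K=0$, so the constant is zero and $\rho_0=0$. Then $\partial\Psi_0=0$, and the Schrödinger equation forces $\hat{\mathbf w}\cdot\nabla U_{AB}=0$. In every box, therefore, $\beta>0$ as soon as the species exert a force on each other along the flow.

To obtain a bound with no explicit dependence on the volume, let the pair potentials depend linearly on a parameter $\lambda$, such as the strength of $U_{AB}$. By Eq. (8), $W-e_0$ is a maximum of functions that are affine in $(s,\lambda)$, so it is jointly convex. Its Hessian at $s=0$ has diagonal entries $\beta/2$ and $-\partial_\lambda^2e_0$, and off-diagonal entry $\partial_\lambda\rho_0/2$. Its determinant is nonnegative, so

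$$\beta\ \ge\ \frac{(\partial_\lambda\rho_0)^2}{2\,|\partial_\lambda^2e_0|}. \tag{11}$$

The right-hand side involves only the mixture at rest.

The thermodynamic limit requires some care. The interval $|w|<w_1$ shrinks as the box grows, because a bulk counterflow is only metastable. In one dimension, finite-size nonlinear Kohn coefficients can even diverge [18]. The half-line $s\le0$ has neither problem. There $W$ is Lipschitz uniformly in $V$ by Eq. (9), so limits exist along subsequences, and they inherit the convexity.

Suppose, as hydrodynamics assumes, that the bulk $W$ has a smooth expansion around $s=0$, common to both signs of $s$. Then $\beta\ge0$ and Eq. (11) hold for the bulk coefficients. This is the only assumption needed to transfer them.

### C. Flowing mixtures and sum rules

Within hydrodynamics, Eq. (1) extends the two relations of Ref. [5] to a flowing state. Consider a static probe polarized perpendicular to both its wave vector $\mathbf q$ and $\mathbf w$. By reflection symmetry it couples to neither the densities nor the phases. Equation (2) then gives for the cross transverse current response

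$$-m_Am_B\lim_{\mathbf q\to0}\chi^T_{\mathbf j_A,\mathbf j_B}(\mathbf q;\mathbf w)=\rho_{AB}(w). \tag{12}$$

Now take equal masses $m$ and densities $n$. The phonon part of the spin f-sum rule is the double commutator of the spin density with the hydrodynamic energy. It involves the second derivative of $\mathcal E$ with respect to $\mathbf w$ along $\mathbf q$, and equals

$$M_{1,s}^{\rm ph}=\frac{nq^2}{m}\Big\{1-\frac2{mn}\big[\rho_{AB}(w)+w\rho_{AB}'(w)\cos^2\vartheta\big]\Big\}, \tag{13}$$

where $\vartheta$ is the angle between $\mathbf q$ and $\mathbf w$. At small $w$ the square bracket is $\rho_0+\beta w^2(1+2\cos^2\vartheta)$. Since $\beta\ge0$, a slow counterflow can only take further weight from the phonons.

The nonlinear drag also obeys a sum rule that has no counterpart in linear response. Let $e_A$ and $e_B$ be the ground state energy densities of the pure components, and let a tilde denote the Fourier transform. The interspecies correlation energy is

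$$e_{\rm corr}=e_A+e_B+n_An_B\tilde U_{AB}(0)-e_0.$$

A large imaginary counterflow averages out the interaction between the species. In Appendix A we show that this gives

$$\int_0^\infty u\,\rho_{AB}(iu)\,du=e_{\rm corr}. \tag{14}$$

Equation (14) is exact in any box in which no nonzero allowed wave vector is orthogonal to $\hat{\mathbf w}$. In the thermodynamic limit it holds for every direction, provided the density correlations remain bounded as specified in the appendix. Without these conditions the left-hand side is at most $e_{\rm corr}$.

## III. WEAKLY INTERACTING BOSE-BOSE MIXTURE: DRAG AND INSTABILITY

At Bogoliubov order we can follow the drag in the bulk up to the critical velocity. We first keep the masses, densities, potentials and dimension arbitrary, and then specialize to contact interactions.

### A. Dispersion relation for the drag

Set $\epsilon_\alpha=k^2/2m_\alpha$ and

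$$\Omega_\alpha^2=\epsilon_\alpha\big(\epsilon_\alpha+2n_\alpha\tilde U_{\alpha\alpha}\big),\qquad C^2=4\epsilon_A\epsilon_Bn_An_B\tilde U_{AB}^2.$$

We assume stability at rest, which means $\Omega_\alpha^2>0$ and $C^2<\Omega_A^2\Omega_B^2$. In the frame $\mathbf v_A=-\mathbf v_B$, with $p=\mathbf k\cdot\mathbf w$, the Bogoliubov frequencies are the roots of [19, 20]

$$Q(\omega)=\big[(\omega-p/2)^2-\Omega_A^2\big]\big[(\omega+p/2)^2-\Omega_B^2\big]-C^2. \tag{15}$$

Let $F_{\mathbf k}(p^2)=\omega_1+\omega_2$ be the sum of the two roots that are positive at $p=0$. The only velocity dependence beyond mean field is that of the zero-point energy, so

$$W=\frac12\int\!\frac{d^dk}{(2\pi)^d}\big[F_{\mathbf k}(0)-F_{\mathbf k}(p^2)\big]. \tag{16}$$

The individual roots are not needed. Write $Q=(\omega^2-F\omega+P_1)(\omega^2+F\omega+P_2)$ and compare coefficients:

$$P_1+P_2=F^2-\Omega_A^2-\Omega_B^2-\tfrac12p^2,\qquad F(P_1-P_2)=p(\Omega_B^2-\Omega_A^2),$$

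$$P_1P_2=(\tfrac14p^2-\Omega_A^2)(\tfrac14p^2-\Omega_B^2)-C^2.$$

Eliminating $P_1$ and $P_2$, with $X=F^2$, $\Sigma=\Omega_A+\Omega_B$ and $\Delta=\Omega_A-\Omega_B$, gives

$$p^2=R(X)\equiv X+\frac{4C^2X}{(X-\Sigma^2)(X-\Delta^2)}. \tag{17}$$

In Appendix B we prove that the physical branch has no singularity off the positive real axis of $z=p^2$, and that

$$F_{\mathbf k}(z)=\Sigma-\frac1\pi\int_0^\infty\frac{\gamma_{\mathbf k}(z')}{z'-z}\,dz'. \tag{18}$$

Here $\gamma_{\mathbf k}(z')\ge0$ is the growth rate of the unstable root of Eq. (15) at $p^2=z'$. It is zero when all four roots are real.

Define the total growth rate per unit volume,

$$\Gamma(w)=\int\!\frac{d^dk}{(2\pi)^d}\,\gamma_{\mathbf k}\big((\mathbf k\cdot\mathbf w)^2\big).$$

It vanishes below the critical velocity $w_c$. We insert Eq. (18) in Eq. (16) and substitute $z'=(\mathbf k\cdot\hat{\mathbf w})^2w'^2$. For $|w|<w_c$, and for all imaginary $w$, the result is

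$$W=\frac{w^2}\pi\int_{w_c}^\infty\frac{\Gamma(w')\,dw'}{w'(w'^2-w^2)},\qquad \rho_{AB}(w)=\frac2\pi\int_{w_c}^\infty\frac{w'\,\Gamma(w')\,dw'}{(w'^2-w^2)^2}. \tag{19}$$

The collisionless drag and the counterflow instability are therefore dispersive and absorptive parts of one function of the velocity. Relations of this type, with a coupling constant in place of $w^2$, are familiar from large-order perturbation theory [21].

Expanding $\rho_{AB}(w)=\sum_j\rho_jw^{2j}$, with $\rho_1=\beta$, we obtain

$$\rho_j=\frac{2(j+1)}\pi\int_{w_c}^\infty\frac{\Gamma(w)}{w^{2j+3}}\,dw. \tag{20}$$

All coefficients are positive, and the radius of convergence is $w_c$. At this order the drag increases throughout the stable range.

As $w\to i\infty$, Eq. (18) gives $F\to\Sigma$, which is the zero-point energy of the uncoupled gases. This confirms Eq. (14) at Bogoliubov order, with $e_{\rm corr}=\pi^{-1}\int\Gamma\,dw/w$. The Cauchy-Schwarz inequality and the restriction $w\ge w_c$ in Eq. (20) then give

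$$\frac{\rho_0^2}{e_{\rm corr}}\le\beta\le\frac{2\rho_0}{w_c^2}. \tag{21}$$

For contact interactions $e_{\rm corr}$ diverges in $d\ge2$, while Eqs. (19) and (20) converge for $d\le3$.

### B. Contact interactions

Take equal masses and couplings $g_{\alpha\beta}$, with arbitrary densities. We use units $m=c=1$, where $mc^2=(g_{AA}n_A+g_{BB}n_B)/2$, and define

$$\zeta=\tfrac12(g_{AA}n_A-g_{BB}n_B),\qquad h=g_{AB}^2n_An_B.$$

Put $F=kG$ and $p=kq$, where $q=wx$ and $x$ is the cosine of the angle between $\mathbf k$ and $\mathbf w$. Equation (17) can then be solved for $k$:

$$\frac{k^2}4=Y(G,q)\equiv\frac{G^2}4-1+\frac{\zeta^2}{G^2}+\frac h{G^2-q^2}. \tag{22}$$

For $G>|q|$ the function $Y$ is convex in $G^2$. The physical branch runs from its largest zero $G_0(q)$ to infinity. We differentiate Eq. (16) using $\partial_qG=-\partial_qY/\partial_GY$ and change variables from $k$ to $G$. This gives

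$$\rho_{AB}(w)=\frac{A_d\,h}{\pi^d}\left\langle x^2\int_{G_0(q)}^\infty\frac{Y^{(d-1)/2}\,dG}{(G^2-q^2)^2}\right\rangle, \tag{23}$$

where $A_d$ is the area of the unit sphere and the brackets average over directions. The inner integral is elementary for $d=1$ and $d=3$.

For a $\mathbb Z_2$ symmetric mixture, $\zeta=0$ and $h=\eta^2$ with $\eta=|g_{AB}|/g$. Then

$$G_0^2(q)=2+\tfrac12q^2+2\sqrt{(1-q^2/4)^2-\eta^2},\qquad w_c=2\sqrt{1-\eta}. \tag{24}$$

**One dimension.** With $G_0=G_0(w)$, Eq. (23) becomes

$$\rho_{AB}(w)=\frac{\eta^2}{\pi w^3}\Big[\frac{wG_0}{G_0^2-w^2}-\operatorname{artanh}\frac w{G_0}\Big]. \tag{25}$$

At $w=0$ this reduces to $2\eta^2/(3\pi G_0^3)$, the weak-coupling formula of Ref. [4]. At threshold $G_0^2-w_c^2=2\eta$. For small $\eta$ the Bogoliubov drag therefore rises from $\eta^2/12\pi$ at rest to $\eta/4\pi$ at $w_c$.

**Three dimensions.** Let $\nu=\sqrt{1-\eta^2}$, so that $G_0^2(0)=2(1+\nu)$. Expanding Eq. (23) gives

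$$\rho_0=\frac{4\eta^2}{3\pi^2}\int_{G_0}^\infty\frac{Y}{G^4}\,dG,\qquad \beta=\frac{4\eta^2}{5\pi^2}\int_{G_0}^\infty\Big(\frac{2Y}{G^6}+\frac{\eta^2}{G^8}\Big)dG.$$

The unit of mass density is $m(mc)^3=8\pi^{3/2}mn\sqrt{na^3}$, where $a$ is the intraspecies scattering length. In physical units,

$$\rho_0=\frac{64\,\eta^2(2+3\nu)}{45\sqrt\pi\,[2(1+\nu)]^{3/2}}\,mn\sqrt{na^3},\qquad \frac{\beta c^2}{\rho_0}=\frac{3\,(31+25\nu)}{280\,(1+\nu)(2+3\nu)}. \tag{26}$$

The first expression is the result of Refs. [2, 5]. The ratio in the second grows from $3/50$ at $\eta\to0$ to $93/560$ at $\eta\to1$.

Small $\eta$ provides a check through the dispersion relation. To order $C^2$, Eq. (17) gives $\gamma_{\mathbf k}(z)=(\pi C^2\Sigma/2\Omega_A\Omega_B)\,\delta(z-\Sigma^2)$. In three dimensions this yields

$$\Gamma(w)=\frac{\eta^2}{\pi w}\Big[\frac{w^2}4-1-\ln\frac{w^2}4\Big],\qquad w>2.$$

At large $w$ this tends to the two-body collision rate $4\pi a_{AB}^2n^2w$. Equation (20) now gives

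$$\rho_{AB}(w)=\frac{\eta^2}{\pi^2}\sum_{j\ge0}\frac{j+1}{(2j+1)(2j+3)^2}\Big(\frac w2\Big)^{2j}. \tag{27}$$

The first two terms agree with Eq. (26). At $w=2$ the series sums to $(\pi^2-4)/32$. The drag at threshold thus exceeds its linear value by the factor $9(\pi^2-4)/32\simeq1.65$.

## IV. MEASURING THE DRAG VIA THE CRITICAL VELOCITY

The spin speed of sound $c_s$ depends on both the drag and the susceptibility, and in a dilute gas the correction to the susceptibility dominates [5]. The shift of the instability threshold was proposed as another signature in Ref. [3], where it was derived to first order in the linear drag. The complete shift requires $W$ at $w_c$, including its dependence on the polarization.

Consider a three-dimensional symmetric mixture with $0<g_{AB}<g$. Let $n_T=n_A+n_B$, $\sigma=n_A-n_B$ and $\bar v=(v_A+v_B)/2$. For motion along the flow, Eq. (1) reads

$$\mathcal E=\frac m2\Big[n_T\Big(\bar v^2+\frac{w^2}4\Big)+\sigma\bar vw\Big]+e_0-W.$$

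With subscripts denoting derivatives of $\mathcal E$, the hydrodynamic equations are

$$m\dot n_T=-\partial_x\mathcal E_{\bar v},\quad m\dot w=-2\partial_x\mathcal E_\sigma,\quad m\dot\sigma=-2\partial_x\mathcal E_w,\quad m\dot{\bar v}=-\partial_x\mathcal E_{n_T}. \tag{28}$$

At $\sigma=\bar v=0$ the Hessian of $\mathcal E$ splits into a block $M_+$ in $(n_T,w)$ and a block in $(\sigma,\bar v)$,

$$M_-=\begin{pmatrix}\chi_s^{-1}-\partial_\sigma^2W&mw/2\\ mw/2&mn_T\end{pmatrix},\qquad \chi_s^{-1}=\partial_\sigma^2e_0.$$

The flow is stable while both blocks are positive. By Eq. (28), the product of the two squared sound speeds is $16\det M_+\det M_-/m^4$.

At mean field level $M_-$ loses positivity at $w=2c\sqrt{1-\eta}$, and $M_+$ only at $2c\sqrt{1+\eta}$. Oblique waves have $w\cos\vartheta$ in the off-diagonal entry of $M_-$ and become unstable later. As long as this ordering holds, the long-wavelength threshold is given by $\det M_-=0$:

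$$mw_c^2=4n_T\big[\chi_s^{-1}-\partial_\sigma^2W(w_c)\big].$$

At rest, Eq. (28) gives the known relation $mc_s^2=n_T\chi_s^{-1}(1-f)$, with $f=4\rho_0/\rho$ [3]. Eliminating the susceptibility, and noting that $\zeta=\sigma/n_T$, we find

$$\Big(\frac{2c_s}{w_c}\Big)^2=(1-f)(1-bf),\qquad b=-\frac{\partial_\zeta^2W(w_c)}{\rho_0w_c^2}. \tag{29}$$

The mean field identity $w_c=2c_s$ is therefore violated only through the drag. The coefficient $b$ can be determined in two regimes.

**Dilute mixtures.** Here $w_c=2c_s[1+(1+b)f/2]$, with $f$ given by Eq. (26). Together with the value of $c_s$ from Ref. [5], this is the complete critical velocity to order $\sqrt{na^3}$. Appendix C gives $b(\eta)$ as an explicit integral, with the limits

$$b(\eta\to0)=\frac{105-9\pi^2}{16}\simeq1.011,\qquad b(\eta\to1)=1. \tag{30}$$

**Nearly SU(2) symmetric mixtures, at any coupling.** When all pair potentials coincide, $\Psi_0$ is fully symmetric and does not depend on how the particles are divided between the species. The response $\rho_0=-\chi_{P_A,P_B}$ is then a sum of $N_AN_B$ identical terms, so $\rho_0\propto1-\zeta^2$ exactly.

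On approaching this point, $w_c\to0$. We assume that $\partial_\zeta^2W/w^2$ is continuous in this limit, as it is at Bogoliubov order. Then $b\to1$, and

$$\frac{4\rho_0}\rho=1-\frac{2c_s}{w_c}. \tag{31}$$

Critical counterflow and spin sound have both been observed in condensate mixtures [9, 22]. Equation (31) converts the ratio of the two velocities into the drag, with no input from the equation of state. In a dilute gas the deviation to be resolved remains of order $\sqrt{na^3}$.

## V. CONCLUSIONS

We have extended the microscopic theory of the collisionless drag from linear response to finite counterflow. In any periodic box and at any coupling, the drag is nondecreasing in $w^2$ on the interval $w^2<w_1^2$. Its cubic coefficient is the positive response function (10) and obeys the bound (11), and its imaginary-velocity integral satisfies the sum rule (14). At Bogoliubov order, the dispersion relation (19) determines the drag at all subcritical velocities for arbitrary masses. It also leads to the beyond mean field critical velocity.

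Two limitations remain. At strong coupling we have not proved that the bulk drag increases all the way to $w_c$. The bulk statements there concern imaginary velocities and the cubic coefficient. Moreover, Sec. II relies on the positivity of the bosonic ground state, so it does not cover mixtures containing fermions.

## Appendix A: Large imaginary counterflow

Let $e(u)=e_0-W(iu)$ and $e_\infty=e_0+e_{\rm corr}$. The left-hand side of Eq. (14) equals $\lim_{u\to\infty}e(u)-e_0$, so we must show that $e(u)\to e_\infty$. Large-drift limits of this kind were studied for general elliptic operators in Ref. [23]. We need a version that can be made uniform in $V$.

The product of the ground states of the pure components has $\partial\Psi=0$, hence $D=0$, and its energy is $Ve_\infty$. Equation (8) gives $e(u)\le e_\infty$.

For the lower bound, fix a length $\ell$ and define

$$\varphi(\mathbf r)=\int_0^\ell\Big(1-\frac y\ell\Big)U_{AB}(\mathbf r-y\hat{\mathbf w})\,dy,\qquad \Theta=\sum_{i\in A,\,j\in B}\varphi(\mathbf r_i-\mathbf r_j).$$

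Integration by parts gives $\hat{\mathbf w}\cdot\nabla\varphi=U_{AB}-U_\ell$, where $U_\ell$ is the average of $U_{AB}(\mathbf r-y\hat{\mathbf w})$ over $0<y<\ell$. Also $|\tilde U_\ell(\mathbf k)|=|\tilde U_{AB}(\mathbf k)\operatorname{sinc}(\ell\,\mathbf k\cdot\hat{\mathbf w}/2)|$.

Start from $e(u)=\langle H\rangle/V+u^2D/2$, evaluated in $\Psi_{-u^2}$, and insert the trial function $\theta=-\Theta/u^2$ in Eq. (7). The term linear in $\Theta$ replaces $U_{AB}$ by $U_\ell$. The intraspecies part of $H$ contributes at least $e_A+e_B$. Hence

$$e(u)\ge e_\infty-\frac1V\sum_{\mathbf k\ne0}|\tilde U_\ell(\mathbf k)S_{AB}(\mathbf k)|-\frac1{2u^2V}\Big\langle\sum_i\frac{|\nabla_i\Theta|^2}{m_i}\Big\rangle, \tag{A1}$$

where $S_{AB}(\mathbf k)=V^{-1}\langle\sum_{i\in A,j\in B}e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}\rangle$.

In a fixed box, $S_{AB}$ and $\nabla_i\Theta$ are bounded independently of $u$. The last term of Eq. (A1) vanishes as $u\to\infty$. The sum over $\mathbf k$ then vanishes as $\ell\to\infty$ by dominated convergence, provided $\mathbf k\cdot\hat{\mathbf w}\neq0$ for all $\mathbf k\ne0$.

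For the thermodynamic limit, assume that $S_{AB}$ and the two- and three-particle densities of $\Psi_{-u^2}$ are bounded uniformly in $u$ and $V$. This excludes phase separation and crystalline order. Expanding the square in the last term bounds it by a constant times $u^{-2}(\|\nabla\varphi\|_2^2+\|\nabla\varphi\|_1^2)$, which is $O(\ell^2/u^2)$. As $V\to\infty$, the sum over $\mathbf k$ is bounded by a constant times $\int|\tilde U_\ell|\,d^dk$. This integral tends to zero as $\ell\to\infty$ for every direction. Taking $V$, $u$ and $\ell$ to infinity in that order proves Eq. (14).

## Appendix B: Analytic structure of the zero-point energy

For $C=0$ we have $F=\Sigma$, so assume $C\ne0$. With $\kappa=C^2/\Omega_A\Omega_B$, Eq. (17) reads

$$R(X)=X+\frac{\kappa\Sigma^2}{X-\Sigma^2}-\frac{\kappa\Delta^2}{X-\Delta^2}.$$

For $\mathrm{Im}\,z>0$ the equation $R(X)=z$ has no real solution. The number of solutions in the lower half-plane is therefore independent of $z$. As $z\to i\infty$ the solutions are

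$$X\simeq z,\qquad X\simeq\Delta^2-\frac{\kappa\Delta^2}z,\qquad X\simeq\Sigma^2+\frac{\kappa\Sigma^2}z,$$

the second being absent if $\Delta=0$. Only the third lies in the lower half-plane. There is thus exactly one such solution $X(z)$ for every $z$ with $\mathrm{Im}\,z>0$. It is simple, and hence analytic.

Let $F=\sqrt X$ with $\mathrm{Re}\,F>0$. The function $\Sigma-F$ is analytic in the upper half-plane and has positive imaginary part there. It is algebraic and bounded, hence continuous up to the real axis, and it is $O(1/z)$ at infinity. Cauchy's formula gives Eq. (18), with $\gamma=-\mathrm{Im}\,F(z'+i0)$ and the integral taken over the whole real axis. It remains to identify the boundary values.

**Nonpositive $z$.** At $p=0$ the physical root is

$$X_0=\Omega_A^2+\Omega_B^2+2\sqrt{\Omega_A^2\Omega_B^2-C^2},$$

which lies between $(\Sigma^2+\Delta^2)/2$ and $\Sigma^2$. On $[X_0,\Sigma^2)$ the product $(\Sigma^2-X)(X-\Delta^2)$ decreases from $4C^2$ to zero. Therefore

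$$R=X\Big[1-\frac{4C^2}{(\Sigma^2-X)(X-\Delta^2)}\Big]$$

decreases from $0$ to $-\infty$, with $R'<0$. A real solution with $R'<0$ moves into the lower half-plane when $z$ moves into the upper one, so it coincides with $X(z)$. This shows that $\gamma=0$ for $z\le0$, and that $X(z)$ is the physical branch.

**Positive $z=p^2$.** The four roots of $Q$ sum to zero, and the solutions of Eq. (17) are squares of sums of two of them. Since $Q(p/2+\Omega_A)=-C^2<0$, there are always two distinct real roots $\omega_a$ and $\omega_b$.

If the other two roots are also real, every solution $X$ is real and nonnegative, so $\gamma=0$. Otherwise they equal $-(\omega_a+\omega_b)/2\pm i\gamma'$ with $\gamma'>0$. Then $X=(|\omega_a-\omega_b|/2-i\gamma')^2$ is a solution in the open lower half-plane, and by continuity it is $X(z+i0)$. Hence $\gamma=\gamma'$ is the growth rate.

## Appendix C: The coefficient $b$

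Integrating Eq. (23) over the velocity in $d=3$ gives

$$W=\frac{4hw^2}{\pi^2}\int_0^1dx\,x(1-x)\int_{G_0}^\infty\frac{Y\,dG}{(G^2-q^2)^2},\qquad q=wx.$$

At fixed total density, $h=\eta^2(1-\zeta^2)$ and $\partial Y/\partial(\zeta^2)=G^{-2}-\eta^2/(G^2-q^2)$. The lower limit does not contribute to the derivative, because $Y$ vanishes there. At $\zeta=0$, with $q=w_cx$, we obtain

$$b=\frac{8\eta^2}{\pi^2\rho_0}\int_0^1dx\,x(1-x)\int_{G_0(q)}^\infty\frac{dG}{(G^2-q^2)^2}\Big[Y-\frac1{G^2}+\frac{\eta^2}{G^2-q^2}\Big]. \tag{C1}$$

The integral is finite, since $G_0^2-q^2\ge2\eta$.

As $\eta\to1$ we have $q\to0$ and the square bracket reduces to $Y$. This gives $b=1$.

As $\eta\to0$ we have $G_0\to2$, $q\to2x$ and $\rho_0\to\eta^2/9\pi^2$. The limit can be taken under the integral, because $G_0^2-q^2\ge\max\{2\eta,\,2(1-x^2)\}$. Expanding in $q^2/G^2$ and integrating term by term gives

$$b=\frac92\sum_{j\ge0}\frac1{2j+3}\Big[\frac1{2j+1}-\frac1{2j+3}-\frac1{4(2j+5)}\Big]=\frac92\Big[\frac12-\Big(\frac{\pi^2}8-1\Big)-\frac1{24}\Big],$$

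which is the first value in Eq. (30).

## References

[1] A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP **42**, 164 (1975).

[2] D. V. Fil and S. I. Shevchenko, Phys. Rev. A **72**, 013616 (2005).

[3] J. Nespolo, G. E. Astrakharchik, and A. Recati, New J. Phys. **19**, 125005 (2017).

[4] L. Parisi, G. E. Astrakharchik, and S. Giorgini, Phys. Rev. Lett. **121**, 025302 (2018).

[5] D. Romito, C. Lobo, and A. Recati, arXiv:2002.03955.

[6] M. Ota and S. Giorgini, arXiv:2008.05246.

[7] Y. Sekino, H. Tajima, and S. Uchino, Phys. Rev. Research **5**, 023058 (2023).

[8] T. Zawiślak, S. Stringari, and A. Recati, arXiv:2508.04398.

[9] C. Hamner, J. J. Chang, P. Engels, and M. A. Hoefer, Phys. Rev. Lett. **106**, 065302 (2011); J. H. Kim, S. W. Seo, and Y. Shin, Phys. Rev. Lett. **119**, 185302 (2017).

[10] R. Prix, Phys. Rev. D **69**, 043001 (2004).

[11] V. Allard and N. Chamel, Phys. Rev. C **103**, 025804 (2021).

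[12] H. Watanabe and M. Oshikawa, arXiv:2003.10390.

[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).

[14] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[15] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975); C. J. Holland, Commun. Pure Appl. Math. **31**, 509 (1978).

[16] G. Nadin, SIAM J. Math. Anal. **41**, 2388 (2010); arXiv:1609.01442.

[17] S. Polzer, Lett. Math. Phys. **113**, 90 (2023).

[18] Y. Tanikawa, K. Takasan, and H. Katsura, arXiv:2103.05838; K. Takasan, M. Oshikawa, and H. Watanabe, arXiv:2212.08711.

[19] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001).

[20] M. Abad, A. Recati, S. Stringari, and F. Chevy, arXiv:1411.7560.

[21] C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).

[22] J. H. Kim, D. Hong, and Y. Shin, Phys. Rev. A **101**, 061601 (2020).

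[23] H. Berestycki, F. Hamel, and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).
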